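\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\lar}{\longrightarrow}
\newcommand{\kA}{\mathcal A}
\newcommand{\kB}{\mathcal B}
\newcommand{\kC}{\mathcal C}
\newcommand{\kE}{\mathcal E}
\newcommand{\kG}{\mathcal G}
\newcommand{\kJ}{\mathcal J}
\newcommand{\kK}{\mathcal K}
\newcommand{\kL}{\mathcal L}
\newcommand{\kM}{\mathcal M}
\newcommand{\kN}{\mathcal N}
\newcommand{\kO}{\mathcal O}
\newcommand{\kP}{\mathcal P}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kS}{\mathcal S}
\newcommand{\kT}{\mathcal T}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
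\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Coherent Sheaves on Chains and Cycles of Projective Lines:\\
a Short Proof of the Theorem of Burban and Drozd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burban and Drozd that
$D^-(\Coh_X)$ is tame when $X$ is a chain or a cycle of projective lines.
Both of its parts are proved in full. The description of complexes by triples
follows from one exact sequence and an induction on the degree, and holds for
every reduced projective curve. The classification by strings and bands follows
by iterating the Zassenhaus lemma. It does not use the theory of bunches of
chains, and it includes the infinite strings. We then identify the bounded
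complexes and the various kinds of coherent sheaves in the list.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ and a reduced connected projective curve
$X$ over it. A coherent sheaf on $X$ splits into indecomposable ones in an
essentially unique way. For which curves can these be listed?

\begin{enumerate}
\item On a smooth curve every complex is the direct sum of its shifted homology
sheaves \cite[\S1.6]{Kr}. Every sheaf is the sum of a vector bundle and of
skyscrapers $\kT_{p,l}=\kO/\mathfrak m_p^l$. On $\PP^1$ vector bundles are sums
of line bundles \cite{Gr}, and on an elliptic curve they were listed by Atiyah
\cite{At}.

\item Drozd and Greuel \cite{DG} showed that vector bundles already form a wild
problem, unless $X$ is an elliptic curve or a chain or cycle of projective lines
meeting in nodes. The nodal cubic counts as a cycle of length one.

\item Burban and Drozd \cite{BD} settled the chains and cycles. They proved that
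complexes on $X$ are classified by certain triples (Theorem~\ref{triples}
below, which is their Theorem~2.2). From this they obtained the list of
indecomposable objects of $D^-(\Coh_X)$ (Theorem~\ref{list}). These depend on
discrete data and at most one continuous parameter, which is what ``tame''
means here.
\end{enumerate}

\noindent
\underline{The purpose of this paper} is to prove both results of item 3 simply
and completely. Items 1 and 2 are quoted, as they are in \cite{BD}.

How was the theorem on triples proved before? In \cite{BD} a triple is modified
until its gluing map is an isomorphism of complexes. The terms are then glued
and shown to be locally free, and morphisms are lifted through a canonical form.
The versions for rings use minimal complexes \cite{BDn}, a tilting module and a
recollement \cite{CL}, or $\infty$-categories \cite[\S7]{Lu}. We take the
pull-back complex of \cite{BD} without preparing the triple, resolve it, and
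show that one cone is acyclic. No normal form, gluing of vector bundles or
Nakayama's lemma is needed. The idea of examining the lowest homology of a cone
comes from Lurie's argument \cite{Lu}. The Mayer--Vietoris proof of fullness is
standard.

The larger saving is in the classification. In \cite{BD} it is deduced from the
theorem of Nazarova--Roiter and Bondarenko on bunches of chains \cite{NR,Bo},
which has to be extended to infinitely many matrices; see \cite{BDn}. The route
through tilting \cite{BDt} needs the corresponding theorem for gentle algebras.
We solve the matrix problem directly, in three steps.
\begin{enumerate}
\item The parity of the degree orients the problem. Words become paths in a
quiver, and inverse words never occur.
\item Passing to the factors of the filtrations gives a problem of the same kind
on the quiver of paths of length two.
\item Compatible sequences of vectors lift back along this passage
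(Lemma~\ref{lift}). This lemma replaces the matrix reduction.
\end{enumerate}

Several ideas here are borrowed. The formulation by pairs of filtrations is that
of the nets of Haiden, Katzarkov and Kontsevich \cite[\S4]{HKK}, who treat
finite total dimension. Induction by passing to the graded space is used in the
theory of zips \cite[\S4]{PWZ} and goes back to B\'ederd and Lusztig. The plan
of Section~5 is that of the functorial filtration method \cite{GP,Ri,CB}: attach
a space to each word, then map a sum of strings and bands to the given object.
Steps 2 and 3 allow us to omit that method's calculus of linear relations, its
splitting lemma and its ordering of words.

\section{The construction of triples}

In this section $X$ is any reduced projective curve. Let $\pi:\tilde X\to X$ be
the normalization, $\tilde\kO=\pi_*\kO_{\tilde X}$, and $\kJ$ the conductor,
which is an ideal of both $\kO$ and $\tilde\kO$. Put $\kA=\kO/\kJ$ and
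$\tilde\kA=\tilde\kO/\kJ$. We identify sheaves on $\tilde X$ with
$\tilde\kO$-modules.

Complexes have lower indices and vanish in degrees $n\ll0$, and $\kK[n]$ is the
sheaf $\kK$ placed in degree $n$. Objects of derived categories are represented
by locally free complexes, so that tensor products are derived. We use right
exactness in the following form. If $\kC$ is locally free and $H_m(\kC)=0$ for
$m<n$, then for every module $\kK$
\begin{equation}\label{right}
H_m(\kC\otimes\kK)=0\quad(m<n),\qquad H_n(\kC\otimes\kK)=H_n(\kC)\otimes\kK .
\end{equation}

\begin{definition}[\cite{BD}]
An object of $\TC_X$ is a triple $(\kE,\kM,i)$, where
$\kE\in D^-(\Coh_{\tilde\kO})$, $\kM\in D^-(\Coh_\kA)$, and
$i:\kM\to\kE/\kJ\kE$ is a morphism in $D^-(\Coh_\kA)$ whose extension
$\kM\otimes_\kA\tilde\kA\to\kE/\kJ\kE$ is a quasi-isomorphism. A morphism to
$(\kE',\kM',i')$ is a pair $\Phi:\kE\to\kE'$, $\phi:\kM\to\kM'$ such that
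$\bar\Phi i=i'\phi$ in $D^-(\Coh_\kA)$. The bar denotes reduction modulo $\kJ$.
\end{definition}

For a locally free complex $\kP$ on $X$ put $\tilde\kP=\kP\otimes\tilde\kO$.
Then $\kJ\tilde\kP=\kJ\kP$, and we have an inclusion
$i_\kP:\kP/\kJ\kP\to\tilde\kP/\kJ\tilde\kP$.

\begin{theorem}\label{triples}
The functor
$$
\FF:D^-(\Coh_X)\lar\TC_X,\qquad\kP\longmapsto(\tilde\kP,\ \kP/\kJ\kP,\ i_\kP),
$$
is full and dense, and $\FF(\kP)\cong\FF(\kQ)$ if and only if $\kP\cong\kQ$.
\end{theorem}

\begin{remark}\rm
It need not be faithful: on a cycle it kills $\Hom(\kO,\kO[1])=H^1(\kO)=k$.
\end{remark}

\begin{proof}
{\it Fullness.} The sequence
\begin{equation}\label{mv}
0\lar\kQ\lar\tilde\kQ\oplus\kQ/\kJ\kQ\lar\tilde\kQ/\kJ\tilde\kQ\lar0
\end{equation}
is exact for $\kQ=\kO$, hence for every locally free complex. Apply
$\Hom(\kP,-)$ in the derived category. By adjunction we get an exact sequence
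$$
\Hom(\kP,\kQ)\to
\Hom_{\tilde\kO}(\tilde\kP,\tilde\kQ)\oplus\Hom_\kA(\kP/\kJ\kP,\kQ/\kJ\kQ)\to
\Hom_\kA(\kP/\kJ\kP,\tilde\kQ/\kJ\tilde\kQ).
$$
The first map is $\FF$. The second is
$(\Phi,\phi)\mapsto\bar\Phi i_\kP-i_\kQ\phi$, and its kernel is the space of
morphisms of triples.

{\it Isomorphisms.} By fullness, an isomorphism $\FF(\kP)\to\FF(\kQ)$ comes from
some $f:\kP\to\kQ$. The five lemma applied to (\ref{mv}) shows that $f$ is an
isomorphism.

{\it Density.} Let $(\kE,\kM,i)$ be a triple. Since $\kA$ has finite support,
$\kM$ is a complex of projective $\kA$-modules, so $i$ is given by a chain map.
Form the complex of $\kO$-modules
\begin{equation}\label{pull}
\kG=\{(e,m)\in\kE\oplus\kM:\ \bar e=i(m)\},
\end{equation}
and choose a quasi-isomorphism $\kP\to\kG$ with $\kP$ locally free. Its
components induce chain maps $\alpha:\tilde\kP\to\kE$ and
$\beta:\kP/\kJ\kP\to\kM$ with $\bar\alpha i_\kP=i\beta$. It suffices to show that
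the cones $\kC$ of $\alpha$ and $\kN$ of $\beta$ are acyclic. The diagram
$$
\begin{CD}
0@>>>\kJ\tilde\kP@>>>\kP@>>>\kP/\kJ\kP@>>>0\\
@.@VV\alpha V@VV\simeq V@VV\beta V@.\\
0@>>>\kJ\kE@>>>\kG@>>>\kM@>>>0
\end{CD}
$$
has exact rows. Taking cones gives the first of the isomorphisms
\begin{equation}\label{cones}
H_{m+1}(\kN)\cong H_m(\kJ\kC),\qquad
H_m(\kN\otimes_\kA\tilde\kA)\cong H_m(\kC/\kJ\kC).
\end{equation}
The second holds because $\kM\otimes_\kA\tilde\kA\to\kE/\kJ\kE$ is a
quasi-isomorphism.

Suppose that $H_m(\kC)=0$ for all $m<n$, as is true for $n\ll0$. By
(\ref{right}) the same holds for $\kJ\kC=\kC\otimes_{\tilde\kO}\kJ$. Hence
$H_m(\kN)=0$ for $m\le n$, and so $H_n(\kC/\kJ\kC)=0$ by (\ref{right}) and
(\ref{cones}). Therefore $H_n(\kC)$ is a quotient of
$H_n(\kJ\kC)\cong H_{n+1}(\kN)$, which is killed by $\kJ$. It follows that
$$
H_n(\kC)=H_n(\kC)\otimes_{\tilde\kO}\tilde\kA=H_n(\kC/\kJ\kC)=0 .
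$$
By induction $\kC$ is acyclic. Then so are $\kJ\kC$ and $\kN$.
\end{proof}

\section{Complexes on the nodal cubic}

What does a triple amount to in the simplest case? Let $X$ be $\PP^1$ with $0$
and $\infty$ glued to a node. Then $\kA=k$ and $\tilde\kA=k\times k$, so objects
and morphisms of their derived categories are given by homology. For
$a\in\{0,\infty\}$ put $H_n(\kE,a)=H_n(\kE\otimes k(a))$. A triple is thus a
complex $\kE$ on $\PP^1$ together with spaces $V_n=H_n(\kM)$ and isomorphisms
$$
H_n(\kE,0)\cong V_n\cong H_n(\kE,\infty).
$$

The complex $\kE$ is a direct sum of objects $\kO(m)[n]$ and $\kT_{p,l}[n]$.
Those with $p\ne0,\infty$ contribute nothing to $H_n(\kE,a)$. We call the others
{\it letters}. A letter $e$ {\it occupies the place} $(a,n)$ if
$H_n(e,a)\ne0$. This space is then a line, and we fix a basis vector in it. Each
letter has two places: $\kO(m)[n]$ occupies $(0,n)$ and $(\infty,n)$, while
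$\kT_{a,l}[n]$ occupies $(a,n)$ and $(a,n+1)$. Following \cite{BD}, we order the
letters at $(a,n)$ by
\begin{equation}\label{order}
\begin{split}
\kT_{a,1}[n-1]<\kT_{a,2}[n-1]<\dots
&<\kO(-1)[n]<\kO[n]<\kO(1)[n]<\dots\\
\dots&<\kT_{a,2}[n]<\kT_{a,1}[n].
\end{split}
\end{equation}

\begin{lemma}\label{letters}
An endomorphism of a letter acts by the same scalar at both of its places. A
morphism $d\to e$ between different letters acts by zero at the common places
where $d>e$. At the common places where $d<e$ its scalars can be prescribed
arbitrarily.
\end{lemma}

\begin{proof}
A morphism $\kO(m)[n]\to\kO(m')[n]$ is a binary form of degree $m'-m$, and it
acts by its values at $0$ and $\infty$. This settles the case of two line
bundles.

Let $t$ be a local parameter at $a$. A morphism
$\kT_{a,l}[n]\to\kT_{a,l'}[n]$ is given by germs $u_0,u_1$ at $a$ with
$u_0t^l=t^{l'}u_1$. It acts by $u_0(a)$ at $(a,n)$ and by $u_1(a)$ at $(a,n+1)$.
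These scalars are equal if $l=l'$. If $l>l'$, the first is arbitrary and the
second is zero. If $l<l'$, the roles are reversed.

In the remaining cases there is at most one common place $(a,n)$. Consider
$$
\kT_{a,l}[n-1]\lar\kO(m)[n]\lar\kT_{a,l'}[n],
$$
where the first map projects the resolution $\kO(m)\to\kO(m+l)$ to its left term
and the second is a surjection. Both are nonzero at $(a,n)$, hence so is their
composite. There are no nonzero morphisms in the opposite directions.
\end{proof}

So $V_n$ carries two invariant filtrations, one from each branch, and each letter
ties together two of their factors. We record this by a quiver with vertices
$n\in\ZZ$. The letters $\kO(m)[n]$ are loops at $n$. The letters $\kT_{a,l}[n]$
join $n$ and $n+1$. They point from the even to the odd vertex if $a=0$, and from
the odd to the even one if $a=\infty$. Then one filtration of $V_n$ is indexed by
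the entering arrows and the other by the leaving arrows.

\section{Reduction to filtered spaces}

Now let $X$ be any chain or cycle with at least one node. Choose coordinates on
the components of $\tilde X$ so that each node glues a point $\infty$ to a point
$0$. Call the preimages of the nodes {\it marked}. Letters, places and the orders
(\ref{order}) are defined on each component as before, using only marked points
$a$. Lemma~\ref{letters} still applies.

The quiver $\Gamma_X$ has a vertex $(x,n)$ of {\it degree} $n$ for each node $x$
and each $n\in\ZZ$. The place $(a,n)$ belongs to the vertex $(\pi(a),n)$. Call it
an {\it exit} if $a=0$ and $n$ is even, or if $a=\infty$ and $n$ is odd.
Otherwise call it an {\it entrance}. Each vertex has one exit and one entrance,
and so does each letter with two places. Such a letter is an arrow of $\Gamma_X$
from its exit to its entrance.

A line bundle on an end component of a chain has only one place. We make it an
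arrow too, by attaching to its free end a new infinite ray of vertices and arrows
pointing the same way.

\begin{definition}
A quiver is ordered if, at each vertex, the entering arrows are totally ordered
and so are the leaving arrows. A representation $V$ consists of
finite-dimensional spaces $V_v$ and $V_e$, for all vertices and arrows, and the
following data at each vertex $v$:
\begin{enumerate}
\item a filtration $F$ of $V_v$ indexed by the entering arrows $d$, with
isomorphisms $F^d/F^{>d}\cong V_d$;
\item a filtration $G$ of $V_v$ indexed by the leaving arrows $e$, with
isomorphisms $G^e/G^{>e}\cong V_e$.
\end{enumerate}
Morphisms are families of linear maps respecting these data.
\end{definition}

Here a filtration of a space $U$ is a family $F^d=\bigoplus_{c\ge d}U_c$ coming
from some decomposition $U=\bigoplus U_c$, and $F^{>d}=\sum_{c>d}F^c$. Along an
added ray a representation is a chain of isomorphisms, so the rays carry no
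information.

Given a triple $(\kE,\kM,i)$, write
$$
\kE=\kT\oplus\bigoplus_e e\otimes V_e,\qquad V_{(x,n)}=H_n(\kM)_x,
$$
where $e$ runs over the letters and $\kT$ collects the shifted skyscrapers at
unmarked points. For each of the two points $a$ over $x$, the map $i$ identifies
$V_{(x,n)}$ with $H_n(\kE,a)$. This is the sum of the $V_e$ over the letters
occupying $(a,n)$. With the orders (\ref{order}) we obtain a representation $V$
of $\Gamma_X$.

\begin{statement}\label{reduce}
The rule $(\kE,\kM,i)\mapsto(\kT,V)$ respects direct sums and is a bijection on
isomorphism classes. Here $\kT\in D^-(\Coh_X)$ is any sum of shifted skyscrapers
at smooth points, and $V$ is any representation of $\Gamma_X$ with
$V_{(x,n)}=0$ for $n\ll0$.
\end{statement}

\begin{proof}
By Lemma~\ref{letters}, a morphism of triples preserves the filtrations and
induces the same map on $V_e$ at both places of $e$. So $V$ depends functorially
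on the triple. The isomorphism class of $\kT$ is determined by $\kE$. The rule
clearly respects direct sums.

Every pair occurs. Define $\kE$ and $\kM$ by the formulas above, with zero
differential on $\kM$, and define $i$ by splitting the filtrations.

Finally, let $f:V\to W$ be an isomorphism. At each place it is a triangular
matrix with diagonal entries $f_e$. By Lemma~\ref{letters} these matrices are
induced by a morphism $\Phi:\bigoplus e\otimes V_e\to\bigoplus e\otimes W_e$ with
diagonal components $1\otimes f_e$. Only finitely many components leave each
summand. The map $H_n(\Phi)$ goes between finite sums of indecomposable sheaves
and is invertible modulo the radical, hence invertible. So $(\Phi,f)$, together
with an isomorphism of the parts $\kT$, is an isomorphism of triples.
\end{proof}

\section{Solution of the matrix problem}

Let $\Gamma$ be any ordered quiver. A {\it word} is a two-sided infinite path
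$$
w:\quad\cdots\lar v_{-1}\stackrel{e_0}{\lar}v_0\stackrel{e_1}{\lar}v_1\lar\cdots .
$$
Its {\it translates} are obtained by shifting the numbering. It is a {\it string
word} if it visits each vertex only finitely often. If $w$ is periodic, $r$
denotes its least period.

Let $w$ be a string word or a periodic word, and $U$ a finite-dimensional space.
For each $j\in\ZZ$ put one copy of $U$ at $v_j$ and one at $e_j$. Give the copy at
$v_j$ the index $e_j$ in $F$ and the index $e_{j+1}$ in $G$, and identify it with
the copies at these two arrows by the identity map. If $w$ is periodic, choose
also an automorphism $\varphi$ of $U$, and identify $u$ in the $(j+r)$-th copy
with $\varphi(u)$ in the $j$-th copy. This defines a representation
$R(w,U,\varphi)$. For string words $\varphi$ is to be ignored. The {\it strings}
and {\it bands} are
$$
S(w)=R(w,k),\qquad B(w,m,\lambda)=R(w,k^m,J_m(\lambda)),
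$$
for string words and periodic words respectively. Here $J_m(\lambda)$ is a Jordan
block with $\lambda\in k^*$.

\begin{theorem}\label{matrix}
Every representation of $\Gamma$ is a direct sum of strings and bands. These are
indecomposable. The data $w$ and $(w,m,\lambda)$ of the summands, with their
multiplicities, are unique up to translation of $w$.
\end{theorem}

The proof rests on one operation. Let $\Gamma'$ be the quiver whose vertices are
the arrows of $\Gamma$, with an arrow $d\to e$ for each path
$\stackrel d\to v\stackrel e\to$. It inherits the orders of $\Gamma$. For such a
path put
\begin{equation}\label{zass}
V_{de}=(F^d\cap G^e)\big/(F^{>d}\cap G^e+F^d\cap G^{>e}).
\end{equation}
The images of the spaces $F^d\cap G^e$ filter $V_d$ when $e$ varies, and filter
$V_e$ when $d$ varies. By the Zassenhaus lemma the factors of both filtrations
are the spaces $V_{de}$. So the spaces $V_e$ and $V_{de}$ form a representation
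$V'$ of $\Gamma'$, which is an additive functor of $V$.

A {\it thread} of $V$ along a finite or infinite path is a sequence
$x_j\in V_{v_j}$ with the following property. For each arrow $e_j$ of the path,
$x_{j-1}$ lies in $G^{e_j}$, $x_j$ lies in $F^{e_j}$, and the two have the same
class $y_j\in V_{e_j}$. The classes $(y_j)$ then form a thread of $V'$.

By definition, a morphism $R(w,U,\varphi)\to V$ is a family of linear maps
$x_j:U\to V_{v_j}$ which sends each $u\in U$ to a thread along $w$, and satisfies
$x_{j+r}=x_j\varphi$ if $w$ is periodic.

\begin{lemma}\label{lift}
Every thread $(y_j)$ of $V'$ comes from a thread $(x_j)$ of $V$. At inner
vertices, $x_j$ can be obtained from $(y_j,y_{j+1})$ by a linear map which depends
only on the path $e_je_{j+1}$.
\end{lemma}

\begin{proof}
Put $d=e_j$ and $e=e_{j+1}$. The elements $y_j$ and $y_{j+1}$ have
representatives $s,t\in F^d\cap G^e$ with the same class in $V_{de}$. So
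$s-t=f+g$ with $f\in F^{>d}\cap G^e$ and $g\in F^d\cap G^{>e}$, and
$$
x_j=s-f=t+g
$$
represents both. Thus $F^d\cap G^e$ maps onto the space of possible pairs
$(y_j,y_{j+1})$, and we fix a linear section of this map. At an end of the path
take any representative.
\end{proof}

Now iterate the operation. The vertices of the $n$-th quiver $\Gamma^{(n)}$ are
the paths of length $n$ in $\Gamma$. So the representations $V^{(n)}$ provide a
space $V_p$ for every finite path $p$. This space has one filtration with factors
$V_{dp}$ and one with factors $V_{pe}$. A thread of $V$ along $p$ has an iterated
class in $V_p$, and by Lemma~\ref{lift} every element of $V_p$ is such a class.

For a word $w$ and an interval $I=[i,j]$, let $wI$ be the part of $w$ from $v_i$
to $v_j$. The dimension of $V_{wI}$ does not increase as $I$ grows. Call $I$
{\it stable} if this dimension is minimal. When a stable interval is lengthened by
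one step, the filtration concerned is concentrated in one factor, so passing to
the class is an isomorphism. Steps to the left and to the right commute by
(\ref{zass}). Hence there is a space $V_w$ with compatible isomorphisms
$$
\iota_I:V_w\lar V_{wI}\qquad(I\text{ stable}).
$$
If $w$ is periodic, then $wI$ and $w(I+r)$ are the same path. So
$\iota_{I+r}=\iota_I\varphi_w$ for an automorphism $\varphi_w$ of $V_w$ which does
not depend on $I$. The pair $(V_w,\varphi_w)$ is an additive functor of $V$, and
it does not change when $w$ is translated.

\begin{lemma}\label{detect}
\begin{enumerate}
\item $\dim V_v=\sum\dim V_w$, the sum being over all words with $v_0=v$.
\item A morphism $W\to V$ which induces bijections $W_w\to V_w$ for all words is
an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite path $p$. Consider the paths $q$ with $V_q\ne0$ obtained by adding
$n$ arrows at each end of $p$. The dimensions of these $V_q$ add up to
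$\dim V_p$, and each $q$ extends to such a path for $n+1$. So their number is
bounded and nondecreasing in $n$. Once it has become constant, each $q$ extends
uniquely and without loss of dimension. Thus for large $n$ the paths $q$ are
stable parts of the words $w$ extending $p$ with $V_w\ne0$, one for each word.
Taking $p=v$ gives the first claim.

For the second, apply this to $W\oplus V$. For large $n$, all the maps
$W_q\to V_q$ are bijective. A filtered map which is bijective on the factors is an
isomorphism of filtered spaces. Descending on the length, we find that
$W_p\to V_p$ is bijective for every $p$. For vertices and arrows this gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
{\it Uniqueness.} Let $R=R(w,U,\varphi)$. Then $R'$ is given by the same
construction, with $w$ read as a path in $\Gamma'$. So $R_p$ has one copy of $U$
for each occurrence of $p$ in $w$, counted modulo $r$ in the periodic case. For
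any word $z$, the positions in $w$ around which $z[-n,n]$ occurs form a decreasing
sequence of finite sets. Their intersection is one point if $z$ is a translate of
$w$, and is empty otherwise. Hence
\begin{equation}\label{values}
(R_w,\varphi_w)=(U,\varphi),\qquad
R_z=0\ \text{ if $z$ is not a translate of $w$.}
\end{equation}
In a sum $V$ of strings and bands, therefore, $S(w)$ occurs $\dim V_w$ times, and
the bands on $w$ correspond to the Jordan blocks of $\varphi_w$. A nonzero
representation has some $V_w\ne0$ by Lemma~\ref{detect}. So (\ref{values}) also
shows that strings and bands are indecomposable.

{\it Existence.} Let $V$ be arbitrary and $V_w\ne0$. If $w$ is not periodic, its
translates are distinct, so it is a string word by Lemma~\ref{detect}. We
construct a morphism $R(w,V_w,\varphi_w)\to V$ which induces the identity of
$V_w$. This requires a thread with class $\iota_I(u)$ for each $u\in V_w$. It is
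enough to have this on one stable interval $I$, since it then holds on all larger
ones.

Suppose that $w$ is periodic. Choose $n$ so large that all intervals of length
$n$ are stable. The maps $y_j=\iota_{[j,j+n]}$ send each $u$ to a thread of
$V^{(n)}$, and $y_{j+r}=y_j\varphi_w$. Apply Lemma~\ref{lift} $n$ times. The
lifting maps are linear and periodic in $j$, so the result satisfies
$x_{j+r}=x_j\varphi_w$.

Suppose that $w$ is a string word. Fix a stable interval $I$, and let $u$ run
through a basis of $V_w$. For $K=[-n,n]\supseteq I$, the threads along $wK$ with
class $\iota_I(u)$ on $I$ form a finite-dimensional affine space $A_n$. It is
nonempty, because $\iota_K(u)$ lifts by Lemma~\ref{lift}. The images of the
restriction maps $A_N\to A_n$ are decreasing affine subspaces, so they stabilize
as $N$ grows. The stable images map onto one another. Choosing compatible elements
in them gives the required thread along all of $w$.

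Take one word with $V_w\ne0$ from each translation class and add up the
morphisms:
$$
\bigoplus_wR(w,V_w,\varphi_w)\lar V .
$$
The sum is finite at each vertex by the first part of Lemma~\ref{detect}. The
morphism is an isomorphism by (\ref{values}) and the second part. It remains to
choose a basis of each $V_w$, a Jordan basis in the periodic case.
\end{proof}

\section{Description of the complexes and of the coherent sheaves}

Return to a chain or cycle $X$ with at least one node. We consider only words in
$\Gamma_X$ whose vertices have degrees bounded below. Let $\kS(w)$ and
$\kB(w,m,\lambda)$ be the complexes (\ref{pull}) built from the triples of $S(w)$
and $B(w,m,\lambda)$. Thus $\kE$ is the sum of the letters of $w$, or of $m$ copies
of one period, and consecutive letters are glued at their common vertex.

\begin{theorem}\label{list}
The indecomposable objects of $D^-(\Coh_X)$ are
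\begin{enumerate}
\item the shifted skyscrapers $\kT_{p,l}[n]$ at smooth points $p$;
\item the strings $\kS(w)$;
\item the bands $\kB(w,m,\lambda)$, where $m\ge1$ and $\lambda\in k^*$.
\end{enumerate}
They are pairwise non-isomorphic, apart from translation of $w$. Every object is,
in a unique way, a direct sum of them which is finite in each degree. In
particular $D^-(\Coh_X)$, $D^b(\Coh_X)$ and $\Coh_X$ are tame.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{triples}, Statement~\ref{reduce} and Theorem~\ref{matrix}.
In a decomposition of $V$, only finitely many summands meet the vertices of degree
at most a given $n$. So the corresponding sum of complexes is finite in each
degree, and the construction (\ref{pull}) commutes with it.
\end{proof}

Which of these objects are sheaves? We disregard the added rays. Say that the
letters $\kO(m)[n]$ and $\kT_{a,l}[n]$ have degree $n$. The {\it upper end} of
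$\kT_{a,l}[n]$ is its vertex of degree $n+1$. A {\it tail from degree} $n$ is a
half of a word which, read outwards, has the form
$$
\kT_{a,1}[n],\ \kT_{b,1}[n+1],\ \kT_{a,1}[n+2],\ \dots,
$$
where $a$ and $b$ are the two points over a node.

\begin{corollary}
All bands are bounded. A string is bounded if and only if all but finitely many of
its letters lie in tails. A string or band is a coherent sheaf if and only if its
word is a nonempty sequence of letters of degree $0$, possibly continued at one or
both ends by a tail from degree $1$. Such a sheaf is
\begin{enumerate}
\item a vector bundle if and only if all letters are line bundles;
\item a skyscraper if and only if no letter is a line bundle;
\item torsion-free if and only if some letter is a line bundle and all torsion
letters lie in tails from degree $0$;
\item mixed in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
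The sequence $0\to\kJ\kE\to\kG\to\kM\to0$ gives
$$
0\lar\coker\delta_{n+1}\lar H_n(\kG)\lar\ker\delta_n\lar0,
$$
where $\delta_n$ is the composite
$H_n(\kM)\to H_n(\kE/\kJ\kE)\to H_{n-1}(\kJ\kE)$. On a letter $e$ the second map
is zero unless $e=\kT_{a,l}[n-1]$. In that case it embeds $k$ as the socle of
$H_{n-1}(\kJ e)\cong\kT_{a,l}$. So $\delta$ maps the copy of $U$ at $v_j$
diagonally into the socles of the adjacent letters whose upper end is $v_j$.
Hence $H_n(\kG)=0$ if and only if
\begin{itemize}
\item[(a)] each $v_j$ of degree $n$ is the upper end of an adjacent letter;
\item[(b)] each letter of degree $n$ has the form $\kT_{a,1}[n]$;
\item[(c)] no $v_j$ of degree $n+1$ is the upper end of both adjacent letters.
\end{itemize}
Conditions (b) and (c) hold for all $n\ge N$ exactly when every letter of degree
at least $N$ starts a tail. Condition (a) holds inside a tail. It fails at a
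vertex of lowest degree, in particular where two tails meet. Since a string has
only finitely many letters below a given degree, this proves the claims on bounded
complexes and sheaves.

Let $H_0(\kG)$ be such a sheaf. It agrees with $H_0(\kE)$ away from the nodes. It
is free at a node $x$ exactly when its first Tor with $k(x)$, which is
$H_1(\kM)_x$, vanishes. This gives 1 and 2.

Its subsheaf $\coker\delta_1$ is torsion-free exactly when each torsion letter of
degree $0$ starts a tail. So the condition in 3 is necessary. Suppose that it
holds, and let $\kL$ be the locally free part of $H_0(\kE)$. Each $v_j$ of degree
$0$ is adjacent to a line bundle, since otherwise $w$ would consist of two tails.
So $H_0(\kM)$ embeds in $\kL/\kJ\kL$. Also $\coker\delta_1=\kJ\kL$. Hence
$H_0(\kG)$ embeds in $\kL$ and is torsion-free.
\end{proof}

\begin{example}\rm
On the nodal cubic, the word with period $\kO[0],\,\kO(1)[0]$ gives vector bundles
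$\kB(w,m,\lambda)$ of rank $2m$. The word
$$
\dots,\ \kT_{0,1}[1],\ \kT_{\infty,1}[0],\ \kT_{0,1}[0],\ \kT_{\infty,1}[1],\ \dots
$$
consists of two tails and gives the residue field of the node. Inserting a letter
$\kO(m)[0]$ between the tails gives a torsion-free sheaf of rank one which is not
locally free.
\end{example}

\end{document}
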